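\documentclass[aps,prx,reprint,longbibliography,floatfix,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\bra}[1]{\langle #1\rvert}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}
\newcommand{\sd}{\mathsf d}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{The weakest parity error sets the floor of fermionic magic distillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

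\begin{abstract}
Under fermionic linear optics, a non-convex-Gaussian four-mode source is known to be distillable when its parity is fixed and bound when it has full rank. We sharpen both statements for weak parity-changing noise. Write the source as $(1-\epsilon)\sigma+\epsilon\nu$, where $\sigma$ is even with concurrence $C>0$ and $\nu$ is odd. If the support of $\nu$ misses even one odd direction, the source is distillable for all $\epsilon$ below a threshold that depends only on $\sigma$. Hence sources of rank $15$ out of $16$ can be distilled. If $\sigma$ has rank eight, the optimal infidelity over all protocols and copy numbers is $8d_8(\nu)\epsilon/C+o(\epsilon)$, where $d_8(\nu)$ is the smallest spinor singular value of $\nu$. For the Greenberger--Horne--Zeilinger state with isotropic odd noise and fidelity $p$ close to one, we reduce the infidelity below $0.945(1-p)$. This disproves the conjecture of Luo and Bakalov that the optimal fidelity is $\max\{1/2,p\}$. Whether that source is bound remains open, but we show that its infidelity cannot decay faster than the inverse of the number of copies.
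\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Fermionic linear optics (FLO) can be simulated classically, and it becomes universal when supplied with pure non-Gaussian ancillas \cite{Bravyi2005,Bravyi2006,Hebenstreit2019}. One would like to purify noisy ancillas by FLO, as Clifford operations purify qubit magic states \cite{BravyiKitaev2005}. Mixtures of Gaussian states are useless for this purpose \cite{deMelo2013,Oszmaniec2014}, and Gaussian operations also face obstructions in fermionic error correction \cite{Tang2026}. The standard target is the four-mode Greenberger--Horne--Zeilinger (GHZ) state $M$, for which Refs.~\cite{Bravyi2006,Cwiklinski2026} give protocols with even-parity inputs.

Luo and Bakalov \cite{LB} recently showed that distillability depends on the support of the noise. They proved that every non-convex-Gaussian four-mode state of fixed parity is distillable, and that no state of full rank is. The first result allows no parity errors, although quasiparticle poisoning produces them \cite{Rainis2012}. The second comes with a fidelity bound that they showed to be attained for one family of sources. Rank-deficient sources occupying both parity sectors were left open.

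We study the source $(1-\epsilon)\sigma+\epsilon\nu$, where $\sigma$ is any even non-convex-Gaussian state and $\nu$ is any odd state. Fixed parity turns out to be unnecessary. For small $\epsilon$, one vector in the kernel of $\nu$ makes the source distillable (Theorem~\ref{thm:floor}(a)). The full-rank hypothesis of Ref.~\cite{LB} therefore cannot be lowered by even one.

When both blocks have full rank, we find the optimal infidelity to leading order in $\epsilon$ (Theorem~\ref{thm:floor}(b)). It is proportional to the weight of the \emph{weakest} odd error divided by the concurrence of $\sigma$. It can exceed the lower bound of Ref.~\cite{LB} by an arbitrarily large factor. For white noise, we show that their bound is tight to first order (Corollary~\ref{cor:white}).

We then consider the source $\rho_p$ that equals the target with probability $p$ and is maximally mixed on the odd sector otherwise. Pairing networks followed by four-mode FLO cannot exceed fidelity $\max\{1/2,p\}$, and Conjecture~1(b) of Ref.~\cite{LB} asserts the same for all of FLO. We disprove this for every $p$ close enough to one (Theorem~\ref{thm:odd}(a)). We do not settle their Conjecture~1(a), which says that $\rho_p$ is bound. Toward it, we prove a lower bound of order $1/N$ on the infidelity obtainable from $N$ copies (Theorem~\ref{thm:odd}(b)). Table~\ref{tab:results} summarizes the comparison.

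All our protocols keep one Majorana operator from each noisy block and test the others against a non-Gaussian auxiliary state. That state is prepared fault-tolerantly from the source itself. For qubits, preparation up to local output noise was established by Christandl, Fawzi, and Goswami \cite{CFG2024}. We need a fermionic version in which the output noise rate asymptotically equals the input rate. We assemble it from known ingredients: postselected fault tolerance \cite{Knill2005}, distillation of stabilizer states \cite{Lai2016,Nguyen2024}, and the 15-qubit code as used in Ref.~\cite{BravyiKitaev2005}.

Section~\ref{sec:setting} fixes notation and states the results we import. Section~\ref{sec:relay} describes the protocol, and Secs.~\ref{sec:floor} and~\ref{sec:odd} apply it. Open questions are collected in Sec.~\ref{sec:discussion}. Appendices~\ref{app:relay}--\ref{app:odd} contain the proofs.

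\begin{table}[t]
\caption{\textbf{The optimal infidelity $\Delta$ under unrestricted FLO.} The last column holds for weak noise.}
\label{tab:results}
\begin{tabular}{lll}
\toprule
Source & Ref.~\cite{LB} & This work\\
\midrule
$\nu$ singular & open for $\epsilon>0$ & $\Delta=0$\\
$\sigma,\nu$ of rank $8$ & lower bound & $\Delta\sim8d_8(\nu)\epsilon/C(\sigma)$\\
white noise & $\Delta\ge\epsilon/2$ & $\Delta\sim\epsilon/2$\\
$\rho_p$ & $\Delta=1-p$ (conj.) & $\Delta<0.945(1-p)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Operational setting and the error floor}
\label{sec:setting}

We use the operations of Ref.~\cite{LB}: Gaussian unitaries and ancillas, occupation measurements, classical randomness, feed-forward, postselection, and discarding. They implement single Majorana operators and, up to a scalar, every invertible Gaussian filter. The Fock space of $n$ modes is $\mathcal F_n$, and an operator is \emph{physical} when it commutes with total parity.

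Let $M=(\ket{0000}+\ket{1111})/\sqrt2$ and $P=MM^\dagger$. The even and odd projectors on $\mathcal F_4$ are $E$ and $O$, and $Q=E-P$. Let $f_N(\rho)$ be the supremum of the fidelity with $M$ over FLO protocols that act on $\rho^{\otimes N}$ and succeed with positive probability. The \emph{error floor} is
\begin{equation}
 \Delta(\rho)=1-\sup_{N\ge1}f_N(\rho),
\end{equation}
and $\rho$ is \emph{distillable} when $\Delta(\rho)=0$. A non-convex-Gaussian source with $\Delta>0$ is \emph{bound}. We often leave sources unnormalized. If FLO produces $\rho'$ from copies of $\rho$, then $\Delta(\rho)\le\Delta(\rho')$.

For a set $e$ of Majorana indices, $\gamma_e$ is the ordered product. For $u\in\mathbb C^{2n}$, put $\gamma(u)=\sum_au_a\gamma_a$. A dot denotes the bilinear product $u\cdot v=u^Tv$. A \emph{frame} is a basis that is orthonormal for this product. For $X\succeq0$, we write $\|z\|_X^2=z^\dagger Xz$.

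We identify each four-mode parity sector with $\mathbb C^8$ through the spinor coordinates of Ref.~\cite[App.~A]{LB}. In them $M$ is real, and $z$ is Gaussian exactly when $z\cdot z=0$. Complex conjugation exchanges creation and annihilation operators, so the Majoranas are real symmetric matrices.

For a positive operator $X=VV^\dagger$ on one sector, let $d_1(X)\ge\dots\ge d_8(X)$ be the singular values of $V^TV$. They do not depend on $V$, and $d_8(X)>0$ exactly when $X\succ0$. The concurrence is
\begin{equation}
 C(X)=\Big[d_1-\sum_{j>1}d_j\Big]_+
 =\inf_{X=\sum_izz^\dagger}\sum_i|z_i\cdot z_i|,
 \label{eq:concurrence}
\end{equation}
where the infimum runs over all decompositions of $X$ into vectors $z_i$. It vanishes exactly on the convex-Gaussian cone \cite{Oszmaniec2014}. For $X\succ0$, the Takagi factorization gives a frame $z_1,\dots,z_8$ with \cite[App.~B]{LB}
\begin{equation}
 X=\sum_jd_j\,z_jz_j^\dagger,\qquad \|\bar z_j\|_X^2=d_j.
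 \label{eq:takagi}
\end{equation}

We import two results of Luo and Bakalov \cite[Theorems~1 and~2(b)]{LB}. Put $\cD(X)=\sum_a\gamma_aX\gamma_a$ on four modes.

(R1) Every even state $\sigma$ with $C(\sigma)>0$ is distillable.

(R2) If $\rho\propto e^{\tau\cD}(Z)$ for a physical $Z\succeq0$ and $\tau>0$, then
\begin{equation}
 \Delta(\rho)\ge\min\Big\{\frac12,\;1-\frac{1+14e^{-8\tau}+e^{-16\tau}}{16}\Big\}.
 \label{eq:LB}
\end{equation}
The right-hand side is $8\tau+O(\tau^2)$. Every full-rank physical state has such a representation.

\begin{definition}[Reachable noise level]
A number $\delta>0$ is \emph{reachable} from $\rho$ if some FLO protocol on finitely many copies of $\rho$ outputs, with positive probability, a multiple of
\begin{equation}
 X_\delta=P+\delta(Q+O).
\end{equation}
\end{definition}

A Gaussian twirl makes any physical output scalar on the ranges of $P$, $Q$, and $O$ without changing the three weights \cite[App.~E]{LB}. Since $Q/7$ and $O/8$ are convex-Gaussian, they can be mixed in freely. Thus $\delta$ is reachable once some nonzero output $Y$ satisfies
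\begin{equation}
 \Tr QY\le7\delta\Tr PY,\qquad \Tr OY\le8\delta\Tr PY.
 \label{eq:reach}
\end{equation}

\section{Noisy testers and the Majorana relay}
\label{sec:relay}

For a unit vector $T\in\mathcal F_m$ of definite parity, define
\begin{equation}
 \cE_\delta(T)=\sum_{e}\delta^{|e|}\gamma_eTT^\dagger\gamma_e^\dagger,
\end{equation}
where $e$ runs over all subsets of the $2m$ Majoranas. This is $T$ with independent single-Majorana errors of relative weight $\delta$. Result (R2) says that FLO cannot remove such noise. We first show that it is asymptotically the only limitation.

\begin{proposition}[Preparation up to independent errors]
\label{prop:tester}
For every $m$ and $\eta>0$ there is a $\delta_0>0$ with the following property. For all $0<\delta\le\delta_0$ and all unit vectors $T\in\mathcal F_m$ of definite parity, FLO converts finitely many copies of $X_\delta$ into a nonzero multiple of an operator $Y$ with
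\begin{equation}
 \cE_\delta(T)\preceq Y\preceq(1+\eta)\,\cE_\delta(T).
 \label{eq:sandwich}
\end{equation}
\end{proposition}

It matters below that $\delta_0$ does not depend on $T$. The case $T=M$ already has a consequence.

\begin{corollary}[White noise]
\label{cor:white}
As $\epsilon\to0$, the source $(1-\epsilon)P+\epsilon I/16$ has $\Delta=\epsilon/2+o(\epsilon)$.
\end{corollary}

Indeed, this source is proportional to $X_\delta$ with $\delta=\epsilon/(16-15\epsilon)$. Equation~\eqref{eq:sandwich} gives $\Delta\le(1+\eta)[(1+\delta)^8-1]$, and $\Delta\ge\epsilon/2$ is Corollary~1(a) of Ref.~\cite{LB}.

We use the states of Proposition~\ref{prop:tester} as \emph{testers}. Let $\varrho$ be a block of $n$ modes, proportional to a tensor power of the source $\rho$. We filter eight such blocks and keep one Majorana from each. Every other Majorana is paired with a Majorana of the tester, and the resulting bilinears are measured. We call this step a \emph{relay}.

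A relay is specified by a vector $y\in\mathcal F_n$ of definite parity and a frame $u_0,\dots,u_{2n-1}$ of $\mathbb C^{2n}$. Write $\Gamma_a=\gamma(u_a)$, assume $\|\Gamma_0y\|_\varrho>0$, and set
\begin{equation}
 \Phi(\delta)=\frac{1}{\|\Gamma_0y\|_\varrho^2}
 \sum_{e\subseteq\{1,\dots,2n-1\}}\delta^{|e|}\,\|\Gamma_ey\|_\varrho^2 .
 \label{eq:Phi}
\end{equation}
The kept Majorana is correct when its block is found in $\Gamma_0y$, and it carries an error when the block is found in $y$. The terms with $e\ne\varnothing$ account for errors of the tester.

\begin{proposition}[Relay recurrence]
\label{prop:round}
For every $n$ and $\eta>0$ there is a $\delta_1>0$, independent of $\varrho$, $y$, and the frame, with the following property. Suppose that $\delta$ is reachable from $\rho$, that $\Phi(\delta)\le\delta'$, and that $0<\delta,\delta'\le\delta_1$. Then $(1+\eta)\delta'$ is reachable from $\rho$, and
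\begin{equation}
 \Delta(\rho)\le8(1+\eta)\delta'.
\end{equation}
\end{proposition}

Each round takes its output Majoranas from raw copies of $\rho$. Outputs of the previous round are used only to build the tester. This is essential, because those outputs have full rank and are bound on their own by (R2). Both propositions are proved in Appendices~\ref{app:relay} and~\ref{app:tester}.

\section{Rank criterion and the leading-order error floor}
\label{sec:floor}

Every physical four-mode state has the form
\begin{equation}
 \rho_\epsilon=(1-\epsilon)\sigma+\epsilon\nu,
\end{equation}
with an even state $\sigma$ and an odd state $\nu$. We call $\nu$ \emph{singular} if its rank is at most seven.

\begin{theorem}[Distillation under weak parity noise]
\label{thm:floor}
Let $C(\sigma)>0$.

\textup{(a)} There is an $\epsilon_0>0$, depending only on $\sigma$, such that $\rho_\epsilon$ is distillable for every singular $\nu$ and every $\epsilon\le\epsilon_0$.

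\textup{(b)} For every $\nu$,
\begin{equation}
 \limsup_{\epsilon\to0}\frac{\Delta(\rho_\epsilon)}{\epsilon}
 \le\frac{8\,d_8(\nu)}{C(\sigma)}.
 \label{eq:floor}
\end{equation}
If $\sigma$ has rank eight, the limit exists and equality holds.
\end{theorem}

\begin{corollary}[Rank criterion]
\label{cor:rank}
\textup{(a)} If $\sigma$ has rank eight, $C(\sigma)>0$, and $\epsilon\le\epsilon_0$, then $\rho_\epsilon$ is distillable if and only if its rank is less than $16$.

\textup{(b)} There is an absolute constant $F_0<1$ such that every physical four-mode state with fidelity above $F_0$ and a singular odd block is distillable.
\end{corollary}

For example, take $\sigma=FP+(1-F)Q/7$ with $1/2<F<1$. If $\nu$ is a mixture of seven of the eight states $\gamma_aP\gamma_a$, the source has rank $15$ and is distillable for small $\epsilon$. If $\nu=O/8$ mixes all eight equally, then
\begin{equation}
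 \Delta(\rho_\epsilon)=\frac{\epsilon}{2F-1}+o(\epsilon).
\end{equation}
For this second source, the parity expectation forces $e^{-16\tau}\ge1-2\epsilon$ in (R2). Equation~\eqref{eq:LB} therefore gives only $\epsilon+o(\epsilon)$.

Equation~\eqref{eq:floor} arises as a fixed point. Suppose that both blocks are positive definite. Choose $y$ along the weakest direction of $\nu$, and choose the frame so that the vectors $\Gamma_ay$ are the vectors $\bar z_j$ of $\sigma$. To first order, the recurrence is
\begin{equation}
 \delta'=\frac{\epsilon\,d_8(\nu)+\delta\sum_{j>1}d_j(\sigma)}{d_1(\sigma)}.
\end{equation}
Its slope is less than one exactly when $C(\sigma)>0$. Its fixed point is $\epsilon d_8(\nu)/C(\sigma)$, and each of the eight output Majoranas contributes this much error.

If the kernel of $\nu$ contains only Gaussian vectors, no frame of this kind exists for a kernel vector $y$. We then move $y$ out of the kernel by an amount of order $\delta$, so the tester changes from round to round. For the matching lower bound, we remove a convex-Gaussian part of $\sigma$ and apply a filter before using (R2). The full proof is in Appendix~\ref{app:floor}.

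\section{Odd-parity noise: beyond the pairing optimum}
\label{sec:odd}

Now let $\rho_p=pP+(1-p)O/8$ with $0<p<1$. Here $\sigma=P$, and the right-hand side of Eq.~\eqref{eq:floor} equals one. This agrees with the value $\Delta(\rho_p)=1-p$ conjectured in Ref.~\cite{LB} for $p\ge1/2$. But $\sigma$ does not have rank eight, and the inequality turns out to be strict.

\begin{theorem}[Isotropic odd noise under unrestricted FLO]
\label{thm:odd}
\textup{(a)} We have
\begin{equation}
 \limsup_{p\to1}\frac{\Delta(\rho_p)}{1-p}\le\frac{393}{416}<0.945.
\end{equation}
In particular, $\sup_Nf_N(\rho_p)>p$ for all $p$ sufficiently close to one.

\textup{(b)} For every $p$ and $N$,
\begin{equation}
 f_N(\rho_p)\le\max\Big\{\frac12,\;\frac{Np}{Np+1-p}\Big\}.
 \label{eq:overN}
\end{equation}
\end{theorem}

For part (a), a block consists of five copies. The relay rejects the error-free block, so a correct output typically comes from a block with one error. A wrong output then requires a second error. Two errors never occur on the same copy of $\rho_p$, and we choose $y$ so that most of the two-error amplitude lies on these absent events.

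With $q=(1-p)/(8p)$, the correct and wrong outputs have leading weights $416q$ and $393q^2$. A strong Gaussian filter makes the errors of the tester negligible at this order. The filter acts jointly on the five copies and is not a pairing operation, so the pairing bound of Ref.~\cite{LB} does not apply.

For part (b), we decompose the faulty copies into Gaussian states. Any remaining non-Gaussianity of the output then forces an accepted configuration with one more faulty copy and the wrong output parity. Each such configuration is counted at most $N$ times. Appendix~\ref{app:odd} proves both parts.

\section{Discussion}
\label{sec:discussion}

For weak parity noise and a full-rank even block, the error floor is governed by the weakest odd error and not by the total odd weight. With ideal Gaussian operations, it is therefore enough to suppress a single poisoning channel of the source. The floor vanishes when that channel is absent.

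Our results establish possibility only. We have not estimated the thresholds $\epsilon_0$ and $F_0$, and the protocols are not designed to save copies. Strong odd noise is not covered, since the recurrence needs a sufficiently accurate first tester.

When the even block is singular and the odd block has full rank, the floor is unknown. Theorem~\ref{thm:odd} shows that it can lie below the value in Eq.~\eqref{eq:floor}, and we do not claim that $393/416$ is optimal. Whether $\Delta(\rho_p)>0$ remains open. If $\rho_p$ is distillable, Eq.~\eqref{eq:overN} shows that the number of copies must grow at least inversely with the output error.

\section*{Data Availability}
All results are analytical. No data or numerical computations were used.

\onecolumngrid
\clearpage
\appendix

\section{The Majorana relay}
\label{app:relay}

We compute the output of a relay exactly and then derive Proposition~\ref{prop:round} from Proposition~\ref{prop:tester}. The lemma below uses neither proposition.

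\subsection{Output for a given tester error}

Let $Z\succeq0$ be physical on $n$ modes, with Majoranas $\gamma_0,\dots,\gamma_{2n-1}$. Take $2m$ copies of $Z$. Their operators $\gamma_0$ form the $m$ output modes. Pair each of the other $2m(2n-1)$ Majoranas with one Majorana of a tester on $m(2n-1)$ modes, and postselect every pair bilinear on $+1$. A set $e$ of tester Majoranas corresponds to a list $(e_1,\dots,e_{2m})$ of subsets of $\{1,\dots,2n-1\}$.

\begin{lemma}[Relay identity]
\label{lem:relay}
Let $\Psi\in\mathcal F_n$ and $T\in\mathcal F_m$ be unit vectors of definite parity. There is a unit vector $\widehat T$ of definite parity such that, for every $Z$ and $e$, the tester state $\gamma_e\widehat T$ gives the output
\begin{equation}
 c\sum_{f\in\{0,1\}^{2m}}\Big(\prod_{a=1}^{2m}\big\|\gamma_{e_a}\gamma_0^{f_a}\Psi\big\|_Z^2\Big)\,\gamma_fTT^\dagger\gamma_f^\dagger .
 \label{eq:relay}
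\end{equation}
The constant $c>0$ depends only on $m$ and $n$.
\end{lemma}

\begin{proof}
Reorder the Majoranas by a Gaussian unitary so that the output modes come first. The postselected pairing state is maximally entangled between the tested modes and the tester. Hence a tester vector of definite parity acts on the tested modes as a bra of definite parity, and every such bra arises. This correspondence rescales norms by a constant. Multiplying the tester by $\gamma_e$ multiplies the bra by $\gamma_e$, up to a phase.

Put $\Xi=\Psi^{\otimes2m}$. A nontrivial output monomial $\gamma_f$ changes the parity of some copy. The $4^m$ vectors $\gamma_f\Xi$ are therefore orthonormal, and the output marginal of $\Xi$ is maximally mixed. Thus $\Xi=2^{-m/2}\sum_i\ket i\otimes\phi_i$, where the $\ket i$ are occupation states and the $\phi_i$ are orthonormal.

Choose $\widehat T$ to implement the bra $\sum_iT_i\phi_i^\dagger$, which has definite parity. The resulting map $A$ satisfies $A\gamma_f\Xi=2^{-m/2}\gamma_fT$. It vanishes on the orthogonal complement of $\mathcal F_m\otimes\operatorname{span}\{\phi_i\}$, and by dimension the vectors $\gamma_f\Xi$ span this subspace. So
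\[
 A=2^{-m/2}\sum_f\gamma_fT\,(\gamma_f\Xi)^\dagger .
\]
A tester error replaces $A$ by $A\gamma_e$, up to a phase and an output parity operator. Neither affects the physical output $A\gamma_eZ^{\otimes2m}\gamma_e^\dagger A^\dagger$. The operator $\gamma_eZ^{\otimes2m}\gamma_e^\dagger$ commutes with the parity of each copy, so its matrix elements between $\gamma_f\Xi$ and $\gamma_{f'}\Xi$ vanish for $f\ne f'$. The diagonal elements factorize over the copies, which gives Eq.~\eqref{eq:relay}.
\end{proof}

\subsection{The recurrence}

We now prove Proposition~\ref{prop:round}. After changing the sign of $u_1$ if necessary, the frame is a matrix in $\mathrm{SO}(2n,\mathbb C)$. Its spin lift $g$ satisfies $g\gamma_ag^{-1}=\Gamma_a$. By polar decomposition, $g$ is a product of Gaussian unitaries and one-mode filters. Hence FLO produces $Z=g^\dagger\varrho g$ with positive probability.

Apply Lemma~\ref{lem:relay} with $T=M$ and $\Psi\propto g^{-1}\Gamma_0y$. Up to a common constant, $\|\gamma_e\gamma_0^f\Psi\|_Z$ equals $\|\Gamma_e\Gamma_0^{1-f}y\|_\varrho$. For the tester $\cE_\delta(\widehat M)$, the sum over $e$ factorizes. The output is a positive multiple of $\cE_x(M)$, where
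\[
 x=\frac{\sum_e\delta^{|e|}\|\Gamma_ey\|_\varrho^2}{\sum_e\delta^{|e|}\|\Gamma_e\Gamma_0y\|_\varrho^2}\le\Phi(\delta)\le\delta'.
\]
Prepare the tester by Proposition~\ref{prop:tester}, on $4(2n-1)$ modes and with tolerance $\eta/2$. The relay preserves the operator order, so its rescaled output satisfies $\cE_x(M)\preceq Y\preceq(1+\eta/2)\cE_x(M)$. A single Majorana error cannot reach $Q$. Therefore
\[
 \Tr PY\ge1,\qquad
 \Tr(Q+O)Y\le(1+\tfrac\eta2)\big[(1+\delta')^8-1\big],\qquad
 \Tr QY\le(1+\tfrac\eta2)\big[(1+\delta')^8-1-8\delta'\big].
\]
For $\delta'$ below a constant depending only on $\eta$, the last two quantities are at most $8(1+\eta)\delta'$ and $\delta'$, respectively. This bounds $\Delta(\rho)$, and Eq.~\eqref{eq:reach} shows that $(1+\eta)\delta'$ is reachable.

\section{Preparation up to independent errors}
\label{app:tester}

We prove Proposition~\ref{prop:tester} in three steps. First we prepare stabilizer states so that few faults cause few errors. Next we obtain arbitrary states with a crude error rate. A relay then restores the rate $\delta$.

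\subsection{Stabilizer states}

Identify sets of Majoranas with vectors in $\mathbb F_2^{2n}$. A stabilizer state $S$ is a joint eigenvector of the operators $\gamma_c$, where $c$ runs over a self-dual binary code $\cC$ \cite{BTL2010}. For $c\in\cC$, we have $\gamma_c\gamma_e=(-1)^{c\cdot e}\gamma_e\gamma_c$. Thus the states with code $\cC$ are the orthonormal vectors $\gamma_eS$, $e\in\mathbb F_2^{2n}/\cC$, up to phases.

The code of $M$ is the $[8,4,4]$ Hamming code $\cH$. Its $15$ nontrivial cosets have representatives $e$ of weight at most two, and
\[
 X_\delta=P+\delta\sum_e\gamma_eP\gamma_e^\dagger .
\]
A \emph{pattern} on $V$ copies selects one term for each copy, and a \emph{fault} is a term other than $P$. A pattern with $j$ faults has weight $\delta^j$, and there are at most $(15V)^j$ such patterns.

A \emph{contraction} $K$ projects disjoint Majorana pairs onto fixed bilinear eigenvalues and removes them. We use two standard rules of the stabilizer formalism. First, if a word $c$ of the input code is constant on each measured pair and restricts to $c'$ on the remaining Majoranas, then $K\gamma_c\propto\gamma_{c'}K$. Second, a nonzero output is a stabilizer state whose code and norm depend only on the input code and the pairs. We always select eigenvalues for which the fault-free output is nonzero.

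\begin{lemma}[Protected stabilizer states]
\label{lem:stabilizer}
For each $r\ge0$ there is a constant $c_r$ with the following property. Every stabilizer state $S$ on $n$ modes can be produced from vacuum modes and $V\le c_rn^2$ copies of $M$ by contractions, signed permutations, and Majorana monomials. Rescale the network so that its fault-free output is $S$. Then a pattern with $j$ faults gives zero or, up to a phase, some $\gamma_eS$. If $j<3^r$, one can take $|e|\le2j$.
\end{lemma}

\begin{proof}
Faults do not change the input code. The second rule therefore shows that every output is zero or of the form $\gamma_eS$. It also suffices to produce the correct code $\cC$, since a final monomial then fixes the signs.

For $r=0$, any network of the stated size will do. Order the positions of $\cH$ so that $\cH=\{(x,x+|x|\mathbf 1):x\in\mathbb F_2^4\}$, where $\mathbf 1$ is the all-ones word. Contract a set $J$ of four Majoranas of a stabilizer state with the first half of a copy of $M$, and rename the second half as $J$. By the first rule, the code changes by the involution
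\[
 c\longmapsto c+(c\cdot J)J .
\]
This is a teleported form of the quartic gate that $M$ supplies in Ref.~\cite{Bravyi2006}. Suppose that $c\ne\mathbf 1$ has weight at least four. A set $J$ with exactly three points in $c$ lowers that weight by two. For $n\ge2$, fewer than $n$ such moves therefore produce a word of weight two. That word splits off as a direct summand, because every other word is orthogonal to it. By induction, at most $n^2$ moves and a permutation take $\cC$ to the code of the vacuum. Reversing them prepares $\cC$.

To pass from $r$ to $r+1$, label the positions of $\cH$ by $0,\dots,7$. Take seven level-$r$ networks and $2n$ fresh copies of $M$. Contract Majorana $a$ of the $i$th network with Majorana $i$ of the $a$th fresh copy. The output consists of the Majoranas labeled $0$.

Let $c\in\cC$ and $d\in\cH$ with $d_0=1$. Consider the word that equals $c$ on each network $i\in d\setminus\{0\}$, equals $d$ on each fresh copy $a\in c$, and vanishes elsewhere. It belongs to the input code, is constant on the measured pairs, and restricts to $c$. Hence the output code contains $\cC$, and so equals $\cC$.

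Now suppose that the networks output $\gamma_{e_i}S$. Let $f_i\in\mathbb F_2^{2n}$ list the fresh copies with an error at position $i$. The eigenvalue of the word above changes by $(-1)^{c\cdot e}$, where
\[
 e=f_0+\sum_{i\in d\setminus\{0\}}(e_i+f_i).
\]
This holds for every $c\in\cC$, so a nonzero output is $\gamma_eS$. If $j<3^{r+1}$, at most two networks contain $3^r$ or more faults. The weight-four words with $d_0=1$ correspond to the seven lines of the Fano plane, and two points meet at most five lines. Choose $d$ to avoid those two networks. The induction hypothesis then gives $|e|\le2j$, and $c_{r+1}=7c_r+2$ suffices.
\end{proof}

\subsection{Arbitrary states}

\begin{lemma}[Crude preparation]
\label{lem:crude}
Fix $n\ge2$ and $A>0$. For all sufficiently small $\delta$ and every unit vector $T\in\mathcal F_n$ of definite parity, FLO converts copies of $X_\delta$ into a nonzero multiple of
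\begin{equation}
 \sum_e\pi_e\,\gamma_eTT^\dagger\gamma_e^\dagger+R,
 \qquad \pi_0=1,\quad 0\le\pi_e\le\delta^{2|e|/5},\quad \|R\|_1\le\delta^A .
 \label{eq:crude}
\end{equation}
The required smallness of $\delta$ depends only on $n$ and $A$.
\end{lemma}

\begin{proof}
On a parity sector, the Hermitian even monomials $s$ act as the Pauli operators of $n-1$ qubits. Put $\Pi^b=[1+(-1)^bs]/2$. The gates $\Pi^0+e^{i\pi/4}\Pi^1$ generate the Clifford$+T$ group up to phases. The Solovay--Kitaev theorem \cite{DawsonNielsen2006} therefore gives an occupation state $T_0$ and a vector
\[
 T'=\prod_{l=1}^L\big(\Pi_l^0+e^{i\pi/4}\Pi_l^1\big)T_0
\]
within $\delta^{A+1}$ of $T$, up to a phase. Here $L=O(\log^4(1/\delta))$, uniformly in $T$.

We insert the phases through the 15-qubit code \cite{BravyiKitaev2005}. Its codeword $\ket{\bar0}$ is the uniform superposition over the simplex code, whose weights are $0$ and $8$. The codeword $\ket{\bar1}$ uses the complementary strings, of weights $15$ and $7$. Let $\bra{\tau_\pm}=\bra0+e^{\pm i\pi/4}\bra1$. On the code space, $\bra{\tau_\pm}^{\otimes15}$ acts as $4\bra{\tau_\mp}$, and all terms of a codeword contribute with the same phase.

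Inserting one or two Pauli $Z$ operators gives zero, since the dual of the simplex code has distance three. Every one-qubit bra is a combination of $\bra{\tau_\pm}$ and $\bra{\tau_\pm}Z$. Replacing at most two factors by arbitrary bras therefore only rescales the logical bra.

Concatenate the code $r$ times, with $r$ even and $\tfrac9{20}3^r\ge A+1$. Normalize the product of the $15^r$ bras $\bra{\tau_+}$ so that it acts as $\bra{\tau_+}$ on the code space. It has two properties.

(i) A Pauli error on fewer than $3^r$ qubits only rescales the logical bra. This follows by induction, because at most two subblocks contain $3^{r-1}$ or more errors.

(ii) After any Pauli error, both components of the logical bra have modulus at most one. Indeed, the error only changes the phases of terms that were all aligned.

Store each qubit in two modes as $\ket{00}$ and $\ket{11}$. Its Pauli operators are then Majorana bilinears, and $\bra{\tau_+}$ is a Gaussian postselection. With $\ket{\bar b}$ now denoting the concatenated codewords, define
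\[
 S=\sum_{b\in\{0,1\}^L}\Big(\prod_l\Pi_l^{b_l}\Big)T_0\otimes\ket{\bar b_1}\cdots\ket{\bar b_L}.
\]
This is a stabilizer state, since it is made from an occupation state by Clifford rotations about even monomials. Applying the normalized bras to $S$ gives $T'$.

Prepare $S$ by Lemma~\ref{lem:stabilizer} at level $r$. The number $V$ of copies is polylogarithmic in $1/\delta$, so $15V\delta\le\delta^{9/10}$ for small $\delta$. Apply the bras to $\gamma_eS$, and let $e'$ be the part of $e$ on the $n$ data modes. If $e$ is odd on the two modes of some qubit, the result is zero. Otherwise, up to a phase, it is
\[
 \gamma_{e'}\prod_l\big(\alpha_l\Pi_l^0+\beta_l\Pi_l^1\big)T_0,\qquad|\alpha_l|,|\beta_l|\le1,
\]
by (ii). Its norm is at most one. If the pattern has $j<3^r/2$ faults, then $|e|\le2j<3^r$, and (i) shows that the result is a multiple of $\gamma_{e'}T'$.

The patterns with $j$ faults have total weight at most $\delta^{9j/10}$. Those with $j\ge3^r/2$ contribute an operator of trace at most $2\delta^{A+1}$. The others give $T'$ a coefficient between $1$ and $2$. For $e'\ne0$, they give $\gamma_{e'}T'$ a coefficient at most
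\[
 \sum_{j\ge|e'|/2}\delta^{9j/10}\le2\delta^{9|e'|/20}\le\delta^{2|e'|/5}.
\]
Replacing $T'$ by $T$ costs $O(\delta^{A+1})$ in trace norm. Dividing by the coefficient of $T'$ gives Eq.~\eqref{eq:crude}.
\end{proof}

\subsection{Restoring the error rate}

Apply Lemma~\ref{lem:relay} with $Z=X_\delta$ and $\Psi=M$. Prepare its tester $\widehat T\in\mathcal F_{7m}$ by Lemma~\ref{lem:crude}, with $A=2m+1$. Up to a constant, the output is $\sum_fw_f\,\gamma_fTT^\dagger\gamma_f^\dagger$ plus a Hermitian remainder of norm $O(\delta^{2m+1})$, where
\[
 w_f=\sum_e\pi_e\prod_a\big\|\gamma_{e_a}\gamma_0^{f_a}M\big\|_{X_\delta}^2 .
\]
Each factor is $1$ if $(f_a,e_a)\in\cH$ and $\delta$ otherwise. The term $e=0$ gives $w_f\ge\delta^{|f|}$.

For the upper bound, put $\lambda=\delta^{2/5}$. The words of $\cH$ with $f_a=1$ have $|e_a|=3$ in seven cases and $|e_a|=7$ in one. Since $\lambda^3=o(\delta)$,
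\[
 w_f\le(1+\lambda)^{14m}\big[\delta(1+\lambda)^7+7\lambda^3+\lambda^7\big]^{|f|}=(1+o(1))\,\delta^{|f|}.
\]
Finally, $\cE_\delta(T)\succeq\delta^{2m}\sum_f\gamma_fTT^\dagger\gamma_f^\dagger=2^m\delta^{2m}I$. The remainder therefore lies between $\pm O(\delta)\,\cE_\delta(T)$. All estimates are uniform in $T$, so rescaling the output proves Proposition~\ref{prop:tester}.

\section{Rank criterion and the leading-order error floor}
\label{app:floor}

This appendix proves Theorem~\ref{thm:floor} and Corollary~\ref{cor:rank}. A block is a single copy of the source. We assume $\epsilon\le1/2$ and write $\varrho=\sigma+\epsilon'\nu$, where $\epsilon'=\epsilon/(1-\epsilon)$. Then $\varrho\preceq I$.

\subsection{Choosing the frame}

We first find a frame $m_0,\dots,m_7$ of the even sector and numbers $\alpha>\beta$ such that
\begin{equation}
 \|m_0\|_\sigma^2\ge\alpha,\qquad\sum_{a\ge1}\|m_a\|_\sigma^2\le\beta,
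 \label{eq:alphabeta}
\end{equation}
with $\alpha-\beta$ arbitrarily close to $C(\sigma)$. To include singular $\sigma$, we regularize as in Ref.~\cite[App.~B]{LB}. Apply Eq.~\eqref{eq:takagi} to $\sigma+sE$ with small $s>0$, and put $m_a=\bar z_{a+1}$. An even occupation state $g$ is Gaussian, so $\sum_a(g^\dagger m_a)^2=\bar g\cdot\bar g=0$. Hence $|g^\dagger m_0|^2\le\sum_{a\ge1}|g^\dagger m_a|^2$. Summing over $g$ gives $\|m_0\|^2\le\sum_{a\ge1}\|m_a\|^2$. It follows that
\[
 \|m_0\|_\sigma^2-\sum_{a\ge1}\|m_a\|_\sigma^2\ge C(\sigma+sE),
\]
and the right-hand side tends to $C(\sigma)$ as $s\to0$. Fix such a frame and let $\mu=\max_a\|m_a\|$.

Let $y$ have definite parity and satisfy $y\cdot y=1$. The Majoranas are symmetric matrices, so $\gamma(u)y\cdot\gamma(u)y=u\cdot u$. Thus $u\mapsto\gamma(u)y$ is a complex orthogonal map onto the opposite sector. For odd $y$, the equations $\gamma(u_a)y=m_a$ therefore define a frame $u_a$.

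Since $\|\gamma(u)\|\le\sqrt2\|u\|$, this orthogonal map has norm at most $\sqrt2\|y\|$. Its inverse is its transpose and has the same norm. Consequently $\|\Gamma_a\|\le2\mu\|y\|$. For $|e|\ge2$, we obtain $\delta^{|e|}\|\Gamma_ey\|^2\le\delta\mu^2(4\mu^2\delta\|y\|^2)^{|e|-1}$. Equation~\eqref{eq:Phi} now gives
\begin{equation}
 \Phi(\delta)\le\frac{\epsilon'\|y\|_\nu^2+\beta\delta+\kappa\delta^2\|y\|^2}{\alpha}
 \qquad\text{whenever }\delta\|y\|^2\le1,
 \label{eq:master}
\end{equation}
where $\kappa$ depends only on $\mu$.

The recurrence also needs a starting point. Fix $\delta>0$. By (R1), a finite protocol on copies of $\sigma$ reaches fidelity above $1/(1+\delta)$ with positive probability. By continuity, the same protocol does so on $\rho_\epsilon$ for all small $\epsilon$, uniformly in $\nu$. Equation~\eqref{eq:reach} shows that every fixed $\delta$ is reachable once $\epsilon$ is below a bound depending only on $\sigma$ and $\delta$.

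\subsection{Singular odd noise}

Let $k$ be an odd unit vector with $\nu k=0$. Choose its phase so that $k\cdot k\ge0$. For $0<s\le1$, set
\[
 y=\frac{k+s\bar k}{\sqrt{(1+s^2)\,k\cdot k+2s}}.
\]
Then $y\cdot y=1$, $\|y\|^2\le2/s$, and $\|y\|_\nu^2\le s/2$. Take $s=R\delta$, where $R\ge2$ and $\delta\le1/R$. Equation~\eqref{eq:master} becomes
\[
 \Phi(\delta)\le\frac\delta\alpha\Big(\frac{\epsilon'R}{2}+\beta+\frac{2\kappa}{R}\Big).
\]
Choose $R$ so that $2\kappa/R\le(\alpha-\beta)/4$, and require $\epsilon'R/2\le(\alpha-\beta)/4$. Then $\Phi(\delta)\le\vartheta\delta$ with $\vartheta=(\alpha+\beta)/(2\alpha)<1$.

Fix $\eta$ with $(1+\eta)\vartheta<1$. For small $\epsilon$, the level $\min\{\delta_1,1/R\}$ is reachable. Each application of Proposition~\ref{prop:round} multiplies the level by $(1+\eta)\vartheta$, so $\Delta(\rho_\epsilon)=0$. No constant depends on $\nu$, and Theorem~\ref{thm:floor}(a) follows. Together with (R2), this gives Corollary~\ref{cor:rank}(a).

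For Corollary~\ref{cor:rank}(b), take a real frame with $m_0=M$. Every source of fidelity $F\ge3/4$ satisfies Eq.~\eqref{eq:alphabeta} with $\alpha=3/4$, $\beta=1/4$, and $\mu=1$. The constants $R$, $\eta$, and $\delta_1$ are then absolute. Moreover, $\epsilon\le1-F$, and Eq.~\eqref{eq:reach} shows that every positive level at least $(1-F)/F$ is reachable. All requirements therefore hold when $F$ exceeds an absolute constant $F_0<1$.

\subsection{Attaining the floor}

For singular $\nu$, both sides of Eq.~\eqref{eq:floor} vanish by part (a). Assume from now on that $\nu\succ0$. Equation~\eqref{eq:takagi} provides an odd $y$ with $y\cdot y=1$ and $\|y\|_\nu^2=d_8(\nu)$.

Fix $\eta>0$ with $(1+\eta)(\beta+\eta)<\alpha$. Choose $\delta_2\le\delta_1$ so that $\delta_2\|y\|^2\le1$ and $\kappa\delta_2\|y\|^2\le\eta$. Consider the affine contraction
\[
 \delta\longmapsto\frac{1+\eta}{\alpha}\big[\epsilon'd_8(\nu)+(\beta+\eta)\delta\big],
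 \qquad\text{with fixed point}\qquad
 \delta_*=\frac{(1+\eta)\,\epsilon'd_8(\nu)}{\alpha-(1+\eta)(\beta+\eta)}.
\]
For small $\epsilon$, the level $\delta_2$ is reachable and exceeds $\delta_*$. Its iterates decrease to $\delta_*$. By Eq.~\eqref{eq:master} and Proposition~\ref{prop:round}, each iterate is reachable and $\Delta(\rho_\epsilon)\le8\delta_*$. Let $\epsilon\to0$, then $\eta\to0$, and finally $\alpha-\beta\to C(\sigma)$. This proves Eq.~\eqref{eq:floor}.

\subsection{The matching lower bound}

Suppose that $\sigma\succ0$ as well, and write $C=C(\sigma)$. Take the decompositions~\eqref{eq:takagi},
\[
 \sigma=\sum_jd_j(\sigma)z_jz_j^\dagger,\qquad\nu=\sum_jd_j(\nu)y_jy_j^\dagger .
\]
The operator $\sigma_0=\sigma-Cz_1z_1^\dagger$ is positive definite. Its largest spinor singular value equals the sum of the others, so it is convex-Gaussian. This splitting parallels the two-qubit decompositions of Refs.~\cite{Wootters1998,Lewenstein1998}. For $0<s<1$, put $\sigma_s=Cz_1z_1^\dagger+s\sigma_0$ and $\varrho_s=\sigma_s+\epsilon'\nu$. Since $\varrho=\varrho_s+(1-s)\sigma_0$, we have $\Delta(\varrho)\ge\Delta(\varrho_s)$.

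Define a frame $u_j$ by $\gamma(u_j)z_1=y_j$. Set $\widetilde\cD(X)=\sum_j\gamma(u_j)X\gamma(u_j)^\dagger$ and
\[
 \widetilde O=\widetilde\cD(z_1z_1^\dagger)=\sum_jy_jy_j^\dagger .
\]
This operator is positive definite on the odd sector, and $\nu\succeq d_8(\nu)\widetilde O$. Choose $\kappa'$ with $\widetilde\cD(\sigma_0)\preceq\kappa'\widetilde O$. For $0<\lambda<d_8(\nu)/(C+\kappa's)$, it follows that $\nu-\lambda\widetilde\cD(\sigma_s)\succ0$.

Put $\tau=\lambda\epsilon'$. The map $\widetilde\cD$ exchanges the sectors, so the even and odd blocks of $e^{-\tau\widetilde\cD}(\varrho_s)$ are
\[
 \sigma_s+O(\epsilon^2)\qquad\text{and}\qquad\epsilon'\big[\nu-\lambda\widetilde\cD(\sigma_s)\big]+O(\epsilon^3).
\]
Both are positive definite for small $\epsilon$.

Let $g$ be a spin lift of the frame, after a sign change if needed. Then $g^{-1}\widetilde\cD(X)g^{-\dagger}=\cD(g^{-1}Xg^{-\dagger})$. Hence $g^{-1}\varrho_sg^{-\dagger}=e^{\tau\cD}(Z)$ for a physical $Z\succeq0$. An invertible filter does not change $\Delta$, so (R2) gives
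\[
 \Delta(\rho_\epsilon)\ge\Delta(\varrho_s)\ge8\lambda\epsilon'+O(\epsilon^2).
\]
Divide by $\epsilon$ and let $\epsilon\to0$. Then let $\lambda$ tend to its upper limit and $s\to0$. This completes the proof of Theorem~\ref{thm:floor}(b).

\section{Odd-parity noise under unrestricted FLO}
\label{app:odd}

Throughout this appendix, $q=(1-p)/(8p)$, so that $\rho_p\propto P+qO$. The level $q$ is reachable by Eq.~\eqref{eq:reach}.

\subsection{Reduction to an antisymmetric matrix}

Let $\varrho=(P+qO)^{\otimes5}$ and $\Omega=M^{\otimes5}$. Give the ranges of $P$, $O$, and $Q$ the degrees $0$, $1$, and $2$, and add degrees over the five copies. A Majorana operator changes the degree by $\pm1$. The operator $\varrho$ preserves the degree and is at most $q^k$ in degree $k$. The $40$ vectors $\gamma_i\Omega$ form an orthonormal basis in degree one.

For a vector $y$ of degree two, define the antisymmetric $40\times40$ matrix
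\[
 B_{ij}=\Omega^\dagger\gamma_i\gamma_jy .
\]
Write $|B|^2=\sum_{i<j}|B_{ij}|^2$, and let $B_{\rm off}$ be the part of $B$ that connects different copies. The entries of $B_{\rm off}$ above the diagonal are orthonormal coordinates of $y$ and can be prescribed freely. The five diagonal blocks come from the components of $y$ with one copy in the range of $Q$, which $\varrho$ annihilates. Thus
\[
 \|y\|_\varrho^2=q^2|B_{\rm off}|^2,\qquad
 \|\gamma(u)y\|_\varrho^2=q\|Bu\|^2+O(q^3),\qquad
 \|\gamma(u)\gamma(u')y\|_\varrho^2=|u\cdot Bu'|^2+O(q^2).
\]
At $\delta=q$, the terms with $|e|\ge3$ contribute $O(q^3)$ to the sum in Eq.~\eqref{eq:Phi}. For fixed $y$ and a fixed frame,
\begin{equation}
 \lim_{q\to0}\frac{\Phi(q)}q
 =\frac{|B_{\rm off}|^2+\sum_{a\ge1}\|Bu_a\|^2+\sum_{1\le a<b}|u_a\cdot Bu_b|^2}{\|Bu_0\|^2}.
 \label{eq:ratio}
\end{equation}

We need one admissible diagonal block. A particle--hole transformation on two modes, followed by a phase change, gives annihilation operators $c_1,\dots,c_4$ with vacuum $\ket0$ such that
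\[
 M=(c_1^\dagger c_2^\dagger+c_3^\dagger c_4^\dagger)\ket0/\sqrt2 .
\]
This vacuum lies in the range of $Q$. Define $\sa,\sbb,\scc,\sd\in\mathbb C^8$ so that the coefficients of $c_1^\dagger,\dots,c_4^\dagger$ in $\gamma(u)/\sqrt2$ are $\sa\cdot u$, $\sbb\cdot u$, $\scc\cdot u$, and $\sd\cdot u$. These four vectors and their complex conjugates form an orthonormal basis for the Hermitian product. Their only nonzero dot products are $\sa\cdot\bar\sa=\sbb\cdot\bar\sbb=\scc\cdot\bar\scc=\sd\cdot\bar\sd=1$. With $\xi\wedge\zeta=\xi\zeta^T-\zeta\xi^T$, we find
\[
 M^\dagger\gamma(u)\gamma(u')\ket0=\sqrt2\,u^T(\sa\wedge\sbb+\scc\wedge\sd)\,u' .
\]
Hence every antisymmetric $B$ whose diagonal blocks are multiples of $\sa\wedge\sbb+\scc\wedge\sd$ comes from a vector $y$ of degree two.

\subsection{A five-copy solution}

Label the copies by $j\in\mathbb Z_5$. For $\xi\in\mathbb C^8$ and $k\in\mathbb Z_5$, let $\xi(k)\in\mathbb C^{40}$ have the component $e^{2\pi ijk/5}\xi/\sqrt5$ on copy $j$. The symbol $\bar\sa(k)$ means this transform applied to $\bar\sa$. The product $\xi(k)\cdot\zeta(k')$ equals $\xi\cdot\zeta$ if $k+k'=0$ and vanishes otherwise.

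Group the nonzero momenta into ordered pairs, and define a symmetric bracket on pairs $U=(U_1,U_2)$:
\[
 \xi_+=\big(\xi(1),\xi(2)\big),\qquad
 \xi_-=\big(-\xi(-2),\xi(-1)\big),\qquad
 [U,V]=U_1\wedge V_2-U_2\wedge V_1 .
\]
For linear combinations of such pairs, $U_1\cdot V_1=U_2\cdot V_2=0$ and $U_1\cdot V_2=-U_2\cdot V_1=:\langle U,V\rangle$. This form is antisymmetric, with
\[
 \langle\xi_+,\zeta_-\rangle=\xi\cdot\zeta,\qquad
 \langle\xi_+,\zeta_+\rangle=\langle\xi_-,\zeta_-\rangle=0 .
\]
Set
\[
 U=5\sa_+,\qquad V=4\sbb_-+\bar\sa_+-\bar\sbb_-,\qquad
 U'=4\sa_-+\bar\sbb_+,\qquad V'=\sa_--3\sbb_+-\tfrac12\bar\sbb_+,
\]
and
\begin{equation}
 B=\sa(0)\wedge\big(26\,\sbb(0)+8\,\bar\sbb(0)\big)+[U,V]+[U',V']+18\sum_{k\in\mathbb Z_5}\scc(k)\wedge\sd(-k).
 \label{eq:B}
\end{equation}
The two brackets expand to
\begin{equation}
 \begin{aligned}
 [U,V]+[U',V']={}&20[\sa_+,\sbb_-]-12[\sbb_+,\sa_-]-5[\sa_+,\bar\sbb_-]-[\bar\sbb_+,\sa_-]\\
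 &+5[\sa_+,\bar\sa_+]-3[\sbb_+,\bar\sbb_+]+4[\sa_-,\sa_-]-\tfrac12[\bar\sbb_+,\bar\sbb_+].
 \end{aligned}
 \label{eq:expanded}
\end{equation}

\emph{Diagonal blocks.} On copy $j$, the diagonal block of $\xi(k)\wedge\zeta(k')$ is $\frac15e^{2\pi ij(k+k')/5}\,\xi\wedge\zeta$. Therefore $[\xi_+,\zeta_-]$ contributes $\frac25\xi\wedge\zeta$, and the second line of Eq.~\eqref{eq:expanded} contributes nothing. Every diagonal block of $B$ equals
\[
 \frac{26+40+24}5\,\sa\wedge\sbb+\frac{8-10+2}5\,\sa\wedge\bar\sbb+18\,\scc\wedge\sd
 =18\,(\sa\wedge\sbb+\scc\wedge\sd).
\]
So $B$ comes from a vector $y$ of degree two.

\emph{Norm.} Wedges of distinct pairs of orthonormal vectors are orthonormal for $|\cdot|$. In Eq.~\eqref{eq:expanded}, the first six brackets have squared norm $2$ and the last two have squared norm $4$. Hence
\[
 |B|^2=26^2+8^2+2\,(20^2+12^2+5^2+1^2+5^2+3^2)+4\,\big(4^2+\tfrac14\big)+5\cdot18^2=3633 .
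\]
The diagonal blocks account for $5\cdot2\cdot18^2=3240$, which leaves
\begin{equation}
 |B_{\rm off}|^2=393 .
\end{equation}

\emph{Range.} We have $\langle V,U'\rangle=-4+4=0$ and $\langle V,V'\rangle=2+1-3=0$. The other products among $U,V,U',V'$ vanish term by term. Let $L$ be the span of $\sa(0)$, the eight entries of these four pairs, and the ten vectors $\scc(k),\sd(k)$. The dot product vanishes on this $19$-dimensional space. The vectors
\[
 v=\frac{26\,\sbb(0)+8\,\bar\sbb(0)}{\sqrt{416}},\qquad
 w=i\,\frac{26\,\sbb(0)-8\,\bar\sbb(0)}{\sqrt{416}}
\]
satisfy $v\cdot v=w\cdot w=1$ and $v\cdot w=0$, and both have zero dot product with $L$. By Eq.~\eqref{eq:B}, $B$ is $\sqrt{416}\,\sa(0)\wedge v$ plus wedges of vectors in $L$. Consequently
\begin{equation}
 BL=0,\qquad Bw=0,\qquad\|Bv\|^2=416 .
\end{equation}

\emph{Frame.} Choose a basis $\ell_1,\dots,\ell_{19}$ of $L$. In the orthogonal complement of $v$ and $w$, choose $\ell_i'$ with $\ell_i\cdot\ell_j'=\delta_{ij}$ and $\ell_i'\cdot\ell_j'=0$. For $\lambda>0$, take the frame
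\[
 u_0=v,\qquad u_1=w,\qquad
 u_{2i}=\frac{\lambda\ell_i+\lambda^{-1}\ell_i'}{\sqrt2},\qquad
 u_{2i+1}=\sqrt{-1}\,\frac{\lambda\ell_i-\lambda^{-1}\ell_i'}{\sqrt2}.
\]
Since $B$ is antisymmetric and annihilates $L$ and $w$, we get $\|Bu_a\|=O(\lambda^{-1})$ and $u_a\cdot Bu_b=O(\lambda^{-2})$ for $a,b\ge1$. The limit~\eqref{eq:ratio} is therefore $393/416+O(\lambda^{-2})$.

Fix $\lambda$ and $\eta$, and apply Proposition~\ref{prop:round} with $n=20$ and $\delta=q$. For small $q$, it gives $\Delta(\rho_p)\le8(1+\eta)\Phi(q)$. Since $8q=(1-p)/p$,
\[
 \limsup_{p\to1}\frac{\Delta(\rho_p)}{1-p}\le(1+\eta)\Big[\frac{393}{416}+O(\lambda^{-2})\Big].
\]
Letting $\eta\to0$ and $\lambda\to\infty$ proves Theorem~\ref{thm:odd}(a).

\subsection{A bound for finitely many copies}

We use the following facts from Ref.~\cite[Apps.~A and~C]{LB}. Every accepted output is a positive sum or integral over Gaussian Kraus operators $K$ of definite parity. A nonzero $K$ with four output modes factors as $K=K_1K_2$. Here $K_2$ is a Gaussian unitary followed by a projection of all but $k\le4$ modes onto an occupation state, and $K_1$ is an injective Gaussian map. If $k\le3$, every output vector of definite parity is Gaussian. If $k=4$, then $K_1$ multiplies $|z\cdot z|$ by the same constant on both sectors. Finally, $2\Tr PX\le\Tr X+C(X)$ for even $X\succeq0$.

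These facts imply that every input $\phi$ of definite parity satisfies
\begin{equation}
 8\,|K\phi\cdot K\phi|\le\sum_i\|K\gamma_i\phi\|^2,
 \label{eq:pullback}
\end{equation}
where $i$ runs over the input Majoranas. For $k\le3$, the left-hand side is zero. For $k=4$, there are eight real orthonormal vectors $u_a$ with $K_2\gamma(u_a)=\pm\gamma_aK_2$. Each vector $z_a=K\gamma(u_a)\phi$ then satisfies $\|z_a\|^2\ge|z_a\cdot z_a|=|K\phi\cdot K\phi|$. Completing the $u_a$ to a real orthonormal basis proves Eq.~\eqref{eq:pullback}.

For $J\subseteq\{1,\dots,N\}$, let $\rho_J$ have the factor $O$ on the copies in $J$ and $P$ on the others. Put
\[
 Y=\sum_Jq^{|J|}K\rho_JK^\dagger,\qquad w_J=\Tr K\rho_JK^\dagger .
\]
The parity of $|J|$ determines the output sector. Expand the factors $O$ in occupation states $g$. The map $K(g\otimes\cdot\,)$ is Gaussian, so Eq.~\eqref{eq:pullback} applies to it, with $\phi$ a tensor power of $M$. Use Eq.~\eqref{eq:concurrence} and $\cD(P)=O$, and sum over those $J$ that give even outputs:
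\[
 8\,C(EYE)\le\sum_Jq^{|J|}\sum_{j\notin J}w_{J\cup\{j\}}\le\frac Nq\Tr OY .
\]
The last step holds because each set $J\cup\{j\}$ gives an odd output and occurs at most $N$ times. Since $N/(8q)=Np/(1-p)$, we conclude that
\[
 \Tr PY\le\Tr QY+C(EYE)\le\max\Big\{1,\frac{Np}{1-p}\Big\}\Tr(Q+O)Y .
\]
The inequality between the outer terms is linear in $Y$, so it extends to every accepted output. It is equivalent to Eq.~\eqref{eq:overN}, which proves Theorem~\ref{thm:odd}(b).

\end{document}
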